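\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{A New Bound for the Graph Form of the $(7,4)$-Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $b(n)$ be the largest number of edges in an $n$-vertex graph that has a proper edge-coloring with $n$ colors in which every $4$-cycle is rainbow. A problem going back to Burr, Erd\H{o}s, Graham and S\'os asks whether $b(n)=o(n^2)$. A positive answer would imply the first open case of the Brown--Erd\H{o}s--S\'os conjecture. The construction of Ruzsa and Szemer\'edi gives $b(n)\geq n^2\exp(-O(\sqrt{\log n}))$. Using random rotations of a high-dimensional ball, we show that
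$$
b(n)\geq n^2/(\log n)^3
$$
for all large $n$. We also prove every case of the $3$-uniform Brown--Erd\H{o}s--S\'os conjecture for hypergraphs of bounded algebraic complexity over finite fields.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions in extremal combinatorics ask how dense a hypergraph can be if all of its small pieces are sparse. For $3$-uniform hypergraphs, or $3$-graphs, the standard way to measure this is as follows. Call a set of $e$ edges which together cover at most $v$ vertices a {\em $(v,e)$-configuration}, and write $f_3(n,v,e)$ for the maximum size of an $n$-vertex $3$-graph with no such configuration. The best known problem about this function grew out of the work of Brown, Erd\H{o}s and S\'os \cite{BES}.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os]\label{conj:BES}
If $e\geq 3$ is fixed, then $f_3(n,e+3,e)=o(n^2)$.
\end{conjecture}

The case $e=3$ is a theorem of Ruzsa and Szemer\'edi \cite{RS}, and all other cases are open. Improving on S\'ark\"ozy and Selkow \cite{SS}, Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} proved the conjecture with $3$ replaced by $O(\log e/\log\log e)$. Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} obtained a power saving with $3$ replaced by $\lfloor\log_2 e\rfloor+38$. The conjectured configurations are also known to exist in dense subsets of group tables \cite{Long,NST} and in linear $3$-graphs of high density \cite{GSol}. In the other direction, $f_3(n,e+3,e)\geq n^{2-o(1)}$ for $3\leq e\leq 11$, by results of Ruzsa and Szemer\'edi \cite{RS}, Ge and Shangguan \cite{GeS}, and Kong, Shangguan and Wang \cite{KSW}. These lower bounds all rest on Behrend's construction \cite{Behrend} or its variants.

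The first open case, $e=4$, can be phrased in terms of graphs. A linear tripartite $3$-graph with parts $X,Y,Z$ is the same thing as a bipartite graph between $X$ and $Y$ whose edges are properly colored by the elements of $Z$. In such a $3$-graph, every $(7,4)$-configuration has exactly two vertices in each of some two parts. Hence there is no $(7,4)$-configuration if and only if every $4$-cycle is {\em rainbow} (that is, has four distinct colors), whichever of the three parts is used as the set of colors. Imposing this for just one of the three choices leads to the following problem. Call a proper edge-coloring a {\em B-coloring} if all $4$-cycles are rainbow, and let $b(n)$ be the largest number of edges in an $n$-vertex graph having a B-coloring with at most $n$ colors.

\begin{problem}\label{prob:BEGS}
Is it true that $b(n)=o(n^2)$?
\end{problem}

Burr, Erd\H{o}s, Graham and S\'os \cite{BEGS} raised this question in 1989, without requiring the coloring to be proper. The form above, and the name B-coloring, come from Gy\'arf\'as and S\'ark\"ozy \cite{GySa}, who showed that a positive answer implies $f_3(n,7,4)=o(n^2)$.

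The best published lower bound that we know of is
\begin{equation}\label{eq:RS}
b(n)\geq n^2\exp\bigl(-O(\sqrt{\log n})\bigr).
\end{equation}
It is obtained by taking two copies of a cyclic group of odd order, joining $x$ to $y$ when $y-x$ lies in a set $S$, and giving this edge the color $x+y$. The result is a B-coloring exactly when $S$ has no non-trivial $3$-term arithmetic progression. By the theorem of Kelley and Meka \cite{KM}, no choice of $S$ gives more than $n^2\exp(-(\log n)^{c})$ edges, where $c>0$ is an absolute constant.

Our main result shows that $b(n)$ is much larger than this. If Problem \ref{prob:BEGS} has a positive answer, then the saving is at most a power of $\log n$.

\begin{theorem}\label{thm:main}
We have
$$
b(n)=\Omega\left(n^2\left(\frac{\log\log n}{\log n}\right)^{3}\right).
$$
\end{theorem}

Theorem \ref{thm:main} falls short of answering Problem \ref{prob:BEGS}. It also gives no new bound on $f_3(n,7,4)$, since our graphs satisfy only one of the three conditions described above. Still, it gives some reason to look for a counterexample to Conjecture \ref{conj:BES}. A natural place to look is among hypergraphs defined by polynomials over finite fields, as Gishboliner and Shapira \cite{GS} used a polynomial identity to build linear $3$-graphs with $\Omega(n^2)$ edges that avoid one particular $(9,6)$-configuration, the $3\times 3$ grid. Our second result shows that a bounded number of polynomial conditions can never give a counterexample.

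Consider a tripartite $3$-graph whose parts are copies of $\F_q^m$. We say that it has {\em complexity at most $D$} if there are polynomials $P_1,\dots,P_D$ over $\F_q$, of degree at most $D$ in $3m+D$ variables, such that $(x,y,z)$ is an edge precisely when
\begin{equation}\label{eq:algebraic}
P_1(x,y,z,w)=\dots=P_D(x,y,z,w)=0 \quad\text{for some } w\in\F_q^D.
\end{equation}
The auxiliary variables allow one to require, for instance, that a polynomial be non-zero, a square or a non-square.

\begin{theorem}\label{thm:algebraic}
For all $e\geq 3$ and $m,D\geq 1$ there is $A=A(e,m,D)$ such that the following holds for every prime power $q$. Every $3$-graph of complexity at most $D$ with parts $\F_q^m$ and more than $Aq^{2m-1}$ edges contains an $(e+3,e)$-configuration.
\end{theorem}

Such a $3$-graph has $n=3q^m$ vertices, so Conjecture \ref{conj:BES} holds in this class, with the bound $O(n^{2-1/m})$.

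In Section \ref{sec:overview} we explain the construction behind Theorem \ref{thm:main} and reduce the theorem to two lemmas, one geometric and one probabilistic. These are proved in Sections \ref{sec:geometric} and \ref{sec:random}. Section \ref{sec:algebraic} contains the proof of Theorem \ref{thm:algebraic} and can be read on its own. We write $|\cdot|$ for the Euclidean norm of a vector, and all implicit constants in Sections \ref{sec:overview}--\ref{sec:random} are absolute.

\section{Proof Overview and Proof of Theorem \ref{thm:main}}\label{sec:overview}

\subsection{Proof overview and the key lemmas}

Our vertices will be points of $\R^d$. Suppose that $\ip{x}{y}$ is almost the same for all edges $xy$. If $xy,xy',x'y,x'y'$ are all edges, then
\begin{equation}\label{eq:inner}
\ip{x-x'}{y-y'}=\ip{x}{y}+\ip{x'}{y'}-\ip{x}{y'}-\ip{x'}{y}
\end{equation}
is almost zero. It is therefore enough to make the left-hand side of \eqref{eq:inner} noticeably positive whenever $xy$ and $x'y'$ have the same color. In a Behrend-type construction this is done by letting each color class be a translation $y=x+c$. To reach most pairs $x,y$ in a ball, one needs translations whose length is comparable to the radius. Such a translation keeps only an exponentially small fraction of the ball inside the ball. This forces $d$ to be small, and it is the reason for the shape of \eqref{eq:RS}.

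We use rotations instead, since they preserve the ball. For even $d$ and $0<\varepsilon<1$, call an orthogonal map $g$ of $\R^d$ an {\em $\varepsilon$-rotation} if
$$
\ip{u}{gu}=\varepsilon|u|^2\quad\text{for all } u\in\R^d.
$$
An example is the map which turns each of $d/2$ pairwise orthogonal planes through the angle $\arccos\varepsilon$. Along the matching $y=gx$, the expression \eqref{eq:inner} equals $\varepsilon|x-x'|^2$, which is positive. Moreover, the inner product of two random points of the unit ball has order $d^{-1/2}$. So when $\varepsilon=d^{-1/2}$, the pairs reached by $\varepsilon$-rotations are typical ones.

The difficulty comes from passing to finite sets. If the points have spacing about $\rho$, then $y=gx$ can only hold up to an error $\rho$. This error outweighs the term $\varepsilon|x-x'|^2$ when $|x-x'|$ is below about $\rho/\varepsilon$, and there are roughly $\varepsilon^{-d}$ points $x'$ that close to $x$.

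To deal with these close pairs, we let a color be a pair $(g,c)$ consisting of a rotation and a {\em short} translation, and we join $x$ to a point near $gx+c$. A translation of length $d^{-1/2}$ keeps a constant fraction of the ball inside the ball. The edges using a given $g$ now lie in a thin tube around the graph of $g$, and we take few enough rotations for these tubes to be essentially disjoint. Suppose that a $4$-cycle has two edges of color $(g,c)$. The rotation forces the cycle to be small, so all four of its edges lie in the tube of $g$. Inside this tube the color classes are translations, and Behrend's argument rules the cycle out. Every loss is now polynomial in $d$, so we can take $d$ of order $\log n/\log\log n$.

Several ingredients here have been used before. Fischer et al.\ \cite{FLNRRS} used short translations to construct induced matchings of linear size. Elkin \cite{Elkin} and Green and Wolf \cite{GW} replaced Behrend's sphere by a thin annulus and deleted the few bad configurations that remain. Gowers and Janzer \cite{GJ} built graphs of Ruzsa--Szemer\'edi type from random points on a sphere.

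We now make this precise. Until the end of Section \ref{sec:random}, $d$ is a sufficiently large even integer and
\begin{equation}\label{eq:parameters}
\varepsilon=d^{-1/2},\qquad \frac{\varepsilon}{16d}\leq\rho\leq\frac{\varepsilon}{8d}.
\end{equation}
A {\em frame} consists of finite sets $X,Y,C\subseteq\R^d$ and a finite set $\cG$ of $\varepsilon$-rotations. We regard $X$ and $Y$ as disjoint sets of vertices.

\begin{definition}\label{def:good}
Given a frame, we call $(x,y,g,c)\in X\times Y\times\cG\times C$ {\em good} if the following hold.
\begin{enumerate}
\item $|y-gx-c|\leq\rho$.
\item $|\ip{x}{y}-\varepsilon|\leq \frac3d$ and $\frac1d-\frac{3}{d^2}\leq|y-gx|^2\leq\frac1d+\frac{1}{d^2}$.
\item $|y-g'x|^2>\frac1d+\frac{9}{d^2}$ for every $g'\in\cG\setminus\{g\}$.
\item $|y'-gx'-c'|>\rho$ for every $(x',y',c')\in X\times Y\times C$ which differs from $(x,y,c)$ in exactly one entry.
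\item If $x'\in X\setminus\{x\}$ and $y'\in Y\setminus\{y\}$ satisfy $|y'-gx'-c|\leq\rho$, then $\ip{g(x-x')}{y-y'}>\rho^2/8$.
\end{enumerate}
\end{definition}

Item 1 is the rule for joining $x$ to $y$, and Item 2 says that two quantities take typical values. Item 3 separates the tubes, Item 4 makes the coloring proper, and Item 5 takes care of pairs at distance of order $\rho$. Our first key lemma turns good quadruples into a B-coloring.

\begin{lemma}\label{lem:geometric}
If a frame has $T$ good quadruples, then some bipartite graph between $X$ and $Y$ with $\Omega(T/d^{5/2})$ edges has a B-coloring with at most $|\cG||C|$ colors.
\end{lemma}

The second key lemma provides a frame with many good quadruples.

\begin{lemma}\label{lem:random}
There is a frame with $|X|+|Y|\leq\rho^{-d}$ and $|\cG||C|\leq\rho^{-d}$ which has $\Omega(\rho^{-2d}/d^{1/2})$ good quadruples.
\end{lemma}

\subsection{Deriving Theorem \ref{thm:main} from Lemmas \ref{lem:geometric} and \ref{lem:random}}

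Let $n$ be large. Take $d$ to be the largest even integer with $(8d^{3/2})^d\leq n$, so that $d=\Theta(\log n/\log\log n)$. By maximality, and since $d$ is large,
$$
n<\bigl(8(d+2)^{3/2}\bigr)^{d+2}\leq(16d^{3/2})^d.
$$
Hence $\rho:=n^{-1/d}$ satisfies \eqref{eq:parameters}. Apply Lemma \ref{lem:geometric} to the frame given by Lemma \ref{lem:random}. We obtain a graph with at most $n$ vertices and $\Omega(n^2/d^3)$ edges which has a B-coloring with at most $n$ colors. This proves the theorem.

\section{Proof of Lemma \ref{lem:geometric}}\label{sec:geometric}

For each good quadruple $(x,y,g,c)$, join $x$ to $y$ by an edge of color $(g,c)$. The pair $x,y$ determines $g$ by Items 2 and 3 of Definition \ref{def:good}, and then it determines $c$ by Items 1 and 4. So we get $T$ distinct edges, each with a single color. By Items 1 and 4 again, the coloring is proper. We call $g$ the {\em rotation} of the edge $xy$. Items 2 and 3 show that, for every edge $xy$ and every $h\in\cG$,
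\begin{equation}\label{eq:tube}
|y-hx|^2\geq\frac1d-\frac{3}{d^2}.
\end{equation}

Put $\gamma_1=\varepsilon/(4d^2)$ and $\gamma_2=\rho^2/8$. Define the {\em type} of an edge $xy$ with rotation $g$ to be the pair
$$
\left(\left\lfloor\frac{\ip{x}{y}}{\gamma_1}\right\rfloor,\ \left\lfloor\frac{|y-gx|^2}{\gamma_2}\right\rfloor\right).
$$
By Item 2 and \eqref{eq:parameters}, the first entry takes $O(d^{3/2})$ values and the second takes $O(d)$ values. Let $G$ consist of all edges of the most common type. Then $G$ has $\Omega(T/d^{5/2})$ edges, and it remains to show that its $4$-cycles are rainbow.

Suppose that one of them is not. As the coloring is proper, there are $x\neq x'$ in $X$ and $y\neq y'$ in $Y$ such that $xy,xy',x'y,x'y'$ are edges of $G$, and $xy$ and $x'y'$ have the same color $(g,c)$. Set $u=x-x'$ and $v=y-y'$. Applying Item 1 to these two edges gives
\begin{equation}\label{eq:noise}
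|v-gu|\leq 2\rho.
\end{equation}

\begin{claim}\label{claim:small}
$|u|<1/d$.
\end{claim}

\begin{proof}
The four inner products on the right of \eqref{eq:inner} lie in an interval of length $\gamma_1$, so $\ip{u}{v}\leq2\gamma_1=\varepsilon/(2d^2)$. If $|u|\geq1/d$, then $2\rho\leq\varepsilon|u|/4$ by \eqref{eq:parameters}. Using \eqref{eq:noise} and the definition of an $\varepsilon$-rotation, we would then get
$$
\ip{u}{v}=\ip{u}{gu}+\ip{u}{v-gu}\geq\varepsilon|u|^2-2\rho|u|\geq\frac{3\varepsilon}{4d^2},
$$
a contradiction.
\end{proof}

Expanding the squares gives the identity
\begin{equation}\label{eq:squares}
|y'-gx|^2+|y-gx'|^2=|y-gx|^2+|y'-gx'|^2+2\ip{gu}{v}.
\end{equation}

\begin{claim}\label{claim:same}
The edges $xy'$ and $x'y$ both have rotation $g$.
\end{claim}

\begin{proof}
By \eqref{eq:noise} and Claim \ref{claim:small}, we have $\ip{gu}{v}\leq|u|(|u|+2\rho)\leq2/d^2$. Together with Item 2, this bounds the right-hand side of \eqref{eq:squares} by $2/d+6/d^2$. Each term on the left is at least $1/d-3/d^2$, by \eqref{eq:tube}. Hence each is at most $1/d+9/d^2$. The claim now follows from Item 3, applied to the good quadruples that gave rise to $xy'$ and $x'y$.
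\end{proof}

All four edges thus have rotation $g$, and they have the same type. It follows that the four squared norms in \eqref{eq:squares} lie in an interval of length $\gamma_2$, so
$$
\ip{gu}{v}\leq\gamma_2=\rho^2/8.
$$
Since $|y'-gx'-c|\leq\rho$, this contradicts Item 5 for $(x,y,g,c)$. The lemma follows.

\section{Proof of Lemma \ref{lem:random}}\label{sec:random}

We begin with a standard estimate for spherical caps.

\begin{claim}\label{claim:cap}
Let $k$ be sufficiently large and let $\Sigma$ be a $k$-dimensional sphere of radius $s$ in a Euclidean space. A ball of radius $r\leq s/2$ contains at most a $(r/s)^k/\sqrt{k}$ fraction of the area of $\Sigma$.
\end{claim}

\begin{proof}
Intersecting the ball with the affine hull of $\Sigma$, we may assume that the space is $\R^{k+1}$ and that $\Sigma$ is centered at the origin. Let $p$ be the center of the ball. We may assume that $p\neq0$, since otherwise the ball misses $\Sigma$. If a point of $\Sigma$ lies in the ball and makes an angle $\phi$ with $p$, then $\phi<\pi/2$ and $s\sin\phi\leq r$. All such points therefore lie in a cap which is a graph over a $k$-dimensional ball of radius $r$, with area element at most $s/\sqrt{s^2-r^2}\leq2$.

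Write $\omega_k$ for the volume of the unit ball in $\R^k$. The cap has area at most $2\omega_kr^k$, while $\Sigma$ has area $(k+1)\omega_{k+1}s^k$. The claim follows because $\omega_k/\omega_{k+1}=(1+o(1))\sqrt{k/(2\pi)}$.
\end{proof}

Let $B$ be the unit ball of $\R^d$, and normalize volume so that $B$ has volume $1$. Put $\alpha=1/2000$ and fix an $\varepsilon$-rotation $g_0$. We choose a frame at random, making all of the following choices independently.
\begin{itemize}
\item Each of $X$ and $Y$ consists of $\lfloor\alpha\rho^{-d}\rfloor$ uniformly random points of $B$.
\item $C$ consists of $\lfloor\alpha(\varepsilon/\rho)^d\rfloor$ uniformly random points of $\varepsilon B$.
\item $\cG$ consists of $\lfloor\alpha\varepsilon^{1-d}\rfloor$ maps of the form $Ug_0U^{-1}$, where each $U$ is a Haar-random orthogonal map.
\end{itemize}
The members of $\cG$ are $\varepsilon$-rotations, and almost surely there are no repetitions. We have $|X|+|Y|\leq\rho^{-d}$ and $|\cG||C|\leq\alpha^2\varepsilon\rho^{-d}\leq\rho^{-d}$, as required.

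Fix one position in each of the four lists, and let $x,y,g,c$ be the objects chosen there. Let $\mathcal{E}$ be the event that Items 1 and 2 of Definition \ref{def:good} hold and that
\begin{equation}\label{eq:norm}
1-\frac3d\leq|x|^2\leq1-\frac2d.
\end{equation}
This event depends only on $x,y,g,c$.

\begin{claim}\label{claim:event}
$\Pr[\mathcal{E}]\geq\rho^d/50$.
\end{claim}

\begin{proof}
Condition on $g$ and substitute $y=gx+c+\nu$. This shows that $\Pr[\mathcal{E}]=\rho^d\Pr[\mathcal{E}']$, where $\nu$ is now uniform in $\rho B$ and independent of $x$ and $c$, and $\mathcal{E}'$ is the event that $y:=gx+c+\nu$ lies in $B$ and that Item 2 and \eqref{eq:norm} hold.

Put $w=c+\nu$ and $\theta=w/|w|$. The distribution of the pair $(c,\nu)$ is unchanged when the same orthogonal map is applied to both vectors. Hence $\theta$ is uniform on the unit sphere and independent of $(x,|c|,|w|)$. Consider the following three conditions.
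\begin{enumerate}
\item[(a)] The bounds \eqref{eq:norm} hold. The probability of this tends to $\exp(-1)-\exp(-3/2)>0.14$.
\item[(b)] $|c|\geq\varepsilon(1-1/d)$. This is independent of (a) and has probability $1-(1-1/d)^d>0.6$.
\item[(c)] $\ip{gx}{\theta}\leq0$ and $|\ip{x}{\theta}|\leq2\varepsilon$. Given $x$ and $|c|$, the first inequality has probability at least $1/2$. The second fails with probability at most $1/4$, since $\ip{x}{\theta}^2$ has mean $|x|^2/d\leq\varepsilon^2$. So (c) has conditional probability at least $1/4$.
\end{enumerate}
All three hold with probability at least $0.14\cdot0.6/4>1/50$. We check that they imply $\mathcal{E}'$.

By (b) and \eqref{eq:parameters}, we have $\varepsilon(1-\frac{9}{8d})\leq|w|\leq\varepsilon(1+\frac{1}{8d})$. As $w=y-gx$ and $\varepsilon^2=1/d$, this gives the second part of Item 2. For the first part, note that $\ip{x}{y}=\varepsilon|x|^2+\ip{x}{w}$, so (a) and (c) give
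$$
|\ip{x}{y}-\varepsilon|\leq\frac{3\varepsilon}{d}+2\varepsilon|w|\leq\frac3d.
$$
Finally, (a) and (c) give $|y|^2\leq|x|^2+|w|^2\leq1-\frac2d+\frac1d+\frac1{d^2}\leq1$, so $y\in B$.
\end{proof}

\begin{claim}\label{claim:isolated}
Conditioned on any values of $x,y,g,c$ for which $\mathcal{E}$ holds, the quadruple $(x,y,g,c)$ is good with probability at least $1/2$.
\end{claim}

\begin{proof}
We bound the probability that each of Items 3--5 fails.

For Item 3, let $g'$ be another member of $\cG$. The point $g'x$ lies on
$$
\Sigma=\{p\in\R^d:|p|=|x|,\ \ip{p}{x}=\varepsilon|x|^2\},
$$
which is a $(d-2)$-dimensional sphere whose radius $s$ satisfies $s^2=(1-\varepsilon^2)|x|^2\geq1-4/d$. The distribution of $g'$ is invariant under conjugation by orthogonal maps, so that of $g'x$ is invariant under the orthogonal maps fixing $x$. Thus $g'x$ is uniform on $\Sigma$. By Claim \ref{claim:cap}, the probability that $g'$ violates Item 3 is at most
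$$
\frac{\varepsilon^{d-2}}{\sqrt{d-2}}\left(\frac{1+9/d}{1-4/d}\right)^{(d-2)/2}\leq700\,\varepsilon^{d-1},
$$
where we used that $d$ is large and $\exp(13/2)<700$. So Item 3 fails with probability at most $700\alpha$.

For Item 4, each other member of $X$ or $Y$ causes a violation with probability at most $\rho^d$, and each other member of $C$ with probability at most $(\rho/\varepsilon)^d$. So Item 4 fails with probability at most $3\alpha$.

For Item 5, let $x'$ and $y'$ be other members of $X$ and $Y$. Set
$$
\nu=y-gx-c,\qquad a=(y'-y)-g(x'-x),\qquad a'=(y'-y)+g(x'-x).
$$
The affine map $(x',y')\mapsto(a,a')$ multiplies volumes by $2^d$. We have $y'-gx'-c=\nu+a$ and $4\ip{g(x-x')}{y-y'}=|a'|^2-|a|^2$. Hence $x',y'$ violate Item 5 exactly when
\begin{equation}\label{eq:violation}
|\nu+a|\leq\rho\qquad\text{and}\qquad|a'|^2\leq|a|^2+\rho^2/2.
\end{equation}
Assume that \eqref{eq:violation} holds. Since $|\nu|\leq\rho$, the parallelogram law gives
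$$
|a|^2+|a+2\nu|^2=2|\nu|^2+2|\nu+a|^2\leq4\rho^2.
$$
If $|a|^2\leq7\rho^2/2$, then $|a+\nu|\leq\rho$ and $|a'|\leq2\rho$. Otherwise, $|a+2\nu|\leq\rho/\sqrt2$ and $|a'|\leq3\rho/\sqrt2$. So the pairs $(a,a')$ satisfying \eqref{eq:violation} form a set of volume at most $(2^d+(3/2)^d)\rho^{2d}$, and $x',y'$ violate Item 5 with probability at most $2\rho^{2d}$. It follows that Item 5 fails with probability at most $2\alpha^2$.

The total is at most $703\alpha+2\alpha^2<1/2$, which proves the claim.
\end{proof}

By Claims \ref{claim:event} and \ref{claim:isolated}, the expected number of good quadruples is at least
$$
|X||Y||\cG||C|\cdot\frac{\rho^d}{100}=\Omega\bigl(\rho^{-2d}\cdot\varepsilon\rho^{-d}\cdot\rho^d\bigr)=\Omega\bigl(\rho^{-2d}/d^{1/2}\bigr).
$$
Some frame attains this expectation, which proves Lemma \ref{lem:random}.

\section{The Brown--Erd\H{o}s--S\'os Conjecture for Algebraic Hypergraphs}\label{sec:algebraic}

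In this section we prove Theorem \ref{thm:algebraic}. The idea is to pass to a field of power series, where the vertices infinitesimally close to a generic edge span a hypergraph in which all pairs from different parts are covered. In such a hypergraph the required configurations can be found by a familiar greedy argument.

\begin{lemma}\label{lem:greedy}
Let $H$ be a tripartite $3$-graph with infinite parts in which any two vertices from different parts lie in an edge. Then $H$ contains an $(e+3,e)$-configuration for every $e\geq1$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=1$ being trivial. Let $F$ be an $(e+3,e)$-configuration and let $V$ be the set of vertices it covers. If some edge outside $F$ has at least two vertices in $V$, then we add it to $F$ and are done. Otherwise, any two vertices of $V$ from different parts lie in an edge of $F$. Writing $v_1\geq v_2\geq v_3\geq1$ for the sizes of the three parts of $V$, we get $e\geq v_1v_2$ and
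$$
|V|-e\leq v_1+2v_2-v_1v_2=2-(v_1-2)(v_2-1)\leq2.
$$
Now add to $F$ an edge containing a vertex of $V$ and a vertex outside $V$. This gives $e+1$ edges on at most $e+4$ vertices.
\end{proof}

Besides \L o\'s's theorem and the countable saturation of non-principal ultraproducts, we use two facts about fields. First, an infinite ultraproduct $K$ of finite fields is perfect and pseudo algebraically closed \cite{Ax}. Second, a pseudo algebraically closed field $K$ is existentially closed in each regular extension $L$ (see \cite[Chapter 11]{FJ}). That is, every finite system of polynomial equations and inequations over $K$ which has a solution in $L$ also has one in $K$. Applying this to fields of power series is standard in the theory of large fields \cite{Pop}.

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Suppose that the theorem fails for some $e,m,D$. Then for each $i\geq1$ there is a $3$-graph $H_i$ of complexity at most $D$, with parts $\F_{q_i}^m$, which has more than $i\,q_i^{2m-1}$ edges and no $(e+3,e)$-configuration. Note that $q_i\to\infty$, and that every pair of vertices of $H_i$ lies in fewer than $e$ edges.

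Let $K$ be a non-principal ultraproduct of the fields $\F_{q_i}$. The polynomials defining the $H_i$ give polynomials $P_1,\dots,P_D$ over $K$, whose coefficients generate a countable subfield $K_0$. For a field $L\supseteq K$, let $H(L)$ be the $3$-graph with parts $L^m$ defined by \eqref{eq:algebraic}, with $w$ ranging over $L^D$. By \L o\'s's theorem, $H(K)$ has no $(e+3,e)$-configuration.

Now take $L=\bigcup_{j\geq1}K((t^{1/j}))$, the field of Puiseux series over $K$. Since $K$ is perfect, so is $L$. Since $K$ is also algebraically closed in $L$, the extension is regular. The existence of an $(e+3,e)$-configuration is expressed by a finite disjunction of systems of equations and inequations over $K$. Therefore $H(L)$ has no $(e+3,e)$-configuration either. We will contradict this using Lemma \ref{lem:greedy}.

\begin{claim}\label{claim:generic}
$H(K)$ has an edge $(x,y,z)$ such that each of the $2m$-tuples $(x,y)$, $(x,z)$ and $(y,z)$ is algebraically independent over $K_0$.
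\end{claim}

\begin{proof}
By countable saturation, it is enough to avoid the zeros of finitely many non-zero polynomials over $K_0$ in $2m$ variables. By taking their product, we may assume that there is just one, say $Q$. It is represented by non-zero polynomials $Q_i$ over $\F_{q_i}$ of degree at most $\deg Q$. Each $Q_i$ has at most $(\deg Q)q_i^{2m-1}$ zeros. So at most $3e(\deg Q)q_i^{2m-1}$ edges $(x,y,z)$ of $H_i$ satisfy $Q_i(x,y)Q_i(x,z)Q_i(y,z)=0$. For large $i$ this is less than the number of edges of $H_i$, and the claim follows from \L o\'s's theorem.
\end{proof}

Let $\cO\subseteq L$ be the ring of series with no negative powers of $t$, and let $\pi:\cO\to K$ take a series to its constant term. An element of $\cO$ is a unit exactly when its constant term is non-zero. A {\em lift} of a subfield $k\subseteq K$ is a ring homomorphism $\sigma:k\to\cO$ with $\pi(\sigma(a))=a$ for all $a\in k$.

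\begin{claim}\label{claim:lift}
Every lift of a subfield of $K$ extends to a lift of $K$.
\end{claim}

\begin{proof}
By Zorn's lemma, it suffices to extend a lift $\sigma$ of a proper subfield $k$ to a larger subfield. There is an element $a\in K\setminus k$ which is transcendental over $k$, or is separable algebraic over $k$, or satisfies $a^p\in k$, where $p>0$ is the characteristic.

In the first case we send $a$ to the constant series $a$. Non-zero elements of $k[a]$ are then mapped to units, so the map extends to $k(a)$. In the second case, let $P$ be the minimal polynomial of $a$. By Hensel's lemma, the polynomial $\sigma(P)$ has a root in $\cO$ with constant term $a$, and we send $a$ to this root. In the third case we send $a$ to the $p$-th root of $\sigma(a^p)$ in $L$, which lies in $\cO$ and has constant term $a$.
\end{proof}

Fix the edge $(x,y,z)$ given by Claim \ref{claim:generic}, and fix $w\in K^D$ with $P_j(x,y,z,w)=0$ for all $j$. Let $X',Y',Z'\subseteq\cO^m$ be the infinite sets of vectors with constant terms $x,y,z$, respectively.

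Take any $x'\in X'$ and $y'\in Y'$. Since $(x,y)$ is algebraically independent over $K_0$, there is a lift of $K_0(x,y)$ which fixes $K_0$ and maps $(x,y)$ to $(x',y')$. Extend it to a lift $\sigma$ of $K$ by Claim \ref{claim:lift}. Applying $\sigma$ to the equations $P_j(x,y,z,w)=0$ shows that $(x',y',\sigma(z))$ is an edge of $H(L)$, and $\sigma(z)\in Z'$. The same argument applies to the other two pairs of parts. So $X'\cup Y'\cup Z'$ induces a subgraph of $H(L)$ which satisfies the hypothesis of Lemma \ref{lem:greedy}. Hence $H(L)$ contains an $(e+3,e)$-configuration, which is the desired contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, The elementary theory of finite fields, {\em Ann. of Math.} 88 (1968), 239--271.

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, {\em Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

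\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, Some extremal problems on $r$-graphs, in {\em New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{BEGS} S. A. Burr, P. Erd\H{o}s, R. L. Graham and V. T. S\'os, Maximal antiramsey graphs and the strong chromatic number, {\em J. Graph Theory} 13 (1989), 263--282.

\bibitem{CGLS} D. Conlon, L. Gishboliner, Y. Levanzov and A. Shapira, A new bound for the Brown--Erd\H{o}s--S\'os problem, {\em J. Combin. Theory Ser. B} 158 (2023), 1--35.

\bibitem{Elkin} M. Elkin, An improved construction of progression-free sets, {\em Israel J. Math.} 184 (2011), 93--128.

\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, Monotonicity testing over general poset domains, in {\em Proc. STOC 2002}, 474--483.

\bibitem{FJ} M. D. Fried and M. Jarden, {\em Field Arithmetic}, 3rd edition, Springer, 2008.

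\bibitem{GeS} G. Ge and C. Shangguan, Sparse hypergraphs: new bounds and constructions, {\em J. Combin. Theory Ser. B} 147 (2021), 96--132.

\bibitem{GS} L. Gishboliner and A. Shapira, Constructing dense grid-free linear $3$-graphs, {\em Proc. Amer. Math. Soc.} 150 (2022), 69--74.

\bibitem{GSol} L. Gishboliner and J. Solymosi, A simple counting argument for dense linear hypergraphs, arXiv:2606.25931.

\bibitem{GJ} W. T. Gowers and B. Janzer, Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problem for cliques, {\em Combin. Probab. Comput.} 30 (2021), 591--608.

\bibitem{GW} B. Green and J. Wolf, A note on Elkin's improvement of Behrend's construction, in {\em Additive Number Theory}, Springer, 2010, 141--144.

\bibitem{GySa} A. Gy\'arf\'as and G. N. S\'ark\"ozy, ``Less'' strong chromatic indices and the $(7,4)$-conjecture, {\em Studia Sci. Math. Hungar.} 60 (2023), 109--122.

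\bibitem{JMMS} O. Janzer, A. Methuku, A. Milojevi\'c and B. Sudakov, Power saving for the Brown--Erd\H{o}s--S\'os problem, {\em Discrete Analysis} 2025:5.

\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for $3$-progressions, in {\em Proc. FOCS 2023}, 933--973.

\bibitem{KSW} X. Kong, C. Shangguan and X. Wang, A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem, arXiv:2611.05261.

\bibitem{Long} J. Long, A note on the Brown--Erd\H{o}s--S\'os conjecture in groups, {\em Combin. Probab. Comput.} 29 (2020), 633--640.

\bibitem{NST} R. Nenadov, B. Sudakov and M. Tyomkyn, Proof of the Brown--Erd\H{o}s--S\'os conjecture in groups, {\em Math. Proc. Cambridge Philos. Soc.} 169 (2020), 323--333.

\bibitem{Pop} F. Pop, Embedding problems over large fields, {\em Ann. of Math.} 144 (1996), 1--34.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978, 939--945.

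\bibitem{SS} G. N. S\'ark\"ozy and S. Selkow, An extension of the Ruzsa--Szemer\'edi theorem, {\em Combinatorica} 25 (2005), 77--84.

\end{thebibliography}

\end{document}
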